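# Low-Rank Max-Cut and Computing Equilibria of Weighted Congestion Games on Fixed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether exponentially large weights can, on their own, make local search intractable. We show that for every fixed $r$, a locally optimal cut can be computed in polynomial time if the matrix of edge weights has rank $r$, although computing a maximum cut is NP-hard already for $r=1$. We also show that on every fixed network, and more generally for every fixed number of resources, an exact pure Nash equilibrium of a linear weighted congestion game can be computed in polynomial time. Neither result restricts the size of the weights or the number of different weights. Both algorithms optimize, with increasing precision, over sets of states that are closed under improving moves. The main step is to prove that near-optimality forces these sets to have small descriptions. Finally, we show that the natural common generalization of the two results fails. If a player's weight may depend on the resource, equilibrium computation is PLS-complete with a constant number of resources.

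## 1 Introduction

The class PLS of Johnson, Papadimitriou and Yannakakis [JPY88] consists of the local search problems in which an improving step can be found efficiently. Such a problem is easy if its objective takes polynomially many values, so every hardness proof needs large numbers. The known proofs for Max-Cut and congestion games also use a large combinatorial structure, into which a Boolean circuit is wired. This work asks whether that structure is necessary.

In Local-Max-Cut, we seek a cut that cannot be improved by moving one vertex. The problem is PLS-complete [SY91], even for maximum degree five [ET11], and it is polynomially solvable on cubic graphs [Pol95]. Fotakis, Kandiros, Lianeas, Mouzakis, Patsilinakos and Skoulakis [FKL+19] raised the question of how the structure of the *weights* affects its complexity. They proved PLS-completeness for Node-Max-Cut, where edge $\{u,v\}$ has weight $w_uw_v$. The weight matrix of Node-Max-Cut is a rank-one matrix masked by an arbitrary graph, and their gadgets are built in this graph. Their result leaves open what happens when the weight matrix itself has low rank.

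The same question arises for pure Nash equilibria (PNE) of congestion games. Computing a PNE is PLS-complete [FPT04, ARV08]. With weighted players and linear latencies a PNE still exists [FKS05], and polynomial-time algorithms are known for parallel links [FKKMS09, GLMM04]. Fotakis et al. [FKL+19] showed that weights make the problem PLS-complete on series-parallel networks and for identity latencies, two cases that are easy without weights. They asked more generally to what extent player weights affect equilibrium computation. In their reductions the network grows with the number of players.

For global optimization, numbers alone suffice for hardness. Partition is a special case of Max-Cut of rank one [Kar72], and of potential minimization on two parallel links. For local search, Dumrauf, Monien and Tiemann [DMT09] obtained PLS-completeness for scheduling with moves that reassign several jobs. One might therefore expect that the digits of the weights can replace the wires of a circuit.

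**Contributions.** We show that they cannot, for either problem.

In Section 4, we compute a local optimum of Max-Cut of rank $r$ in time $n^{O(r^2)}(\log B)^{O(r)}$, where $B$ bounds the numbers involved (Theorem 1). The result holds for every quadratic function of binary variables whose matrix has rank $r$, with eigenvalues of any sign and arbitrary linear terms. It covers Node-Max-Cut on graphs of bounded neighborhood diversity, and vector partitioning in fixed dimension. For polylogarithmic rank, the running time is quasipolynomial.

In Section 5.1, we compute an exact PNE of any linear weighted congestion game with a fixed number of resources in polynomial time (Theorem 2). In particular, this applies to every fixed network, with any number of players, arbitrary origins and destinations, and weights and latencies given in binary. Thus, unless all of PLS is solvable in polynomial time, no reduction in the style of [FKL+19] can use a network of bounded size.

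Both theorems concern a quadratic potential in a constant number of linear statistics. In Section 5.2, we show that this property is not enough. With resource-dependent weights, computing a PNE is PLS-complete for a constant number of resources (Theorem 3). Hence, for a fixed number of resources, the problem is easy if every player has two strategies, or if every player has a single weight, and it is hard once both restrictions are dropped.

**Related Work.** Quadratic binary optimization of fixed rank has been studied mainly as a global problem. It is polynomially solvable under sign conditions that leave few candidate solutions [AFLS01, CKM06]; see [SLS+26] for recent work. These conditions exclude Partition. For continuous concave knapsack problems, Moré and Vavasis [MV91] find a local minimum in polynomial time, although the global problem is NP-hard. Approximate local optima [OPS04] and constant-factor approximate equilibria [CFGS15] can be computed in much greater generality. They do not yield exact solutions, since a tiny gain for a heavy player may change the situation of all lighter players. We are not aware of an earlier polynomial-time algorithm for either of our two problems.

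We use several classical ideas. Our scaling step is an algorithmic form of Ekeland's variational principle [Eke74], and our dynamic programs round partial sums as in [IK75]. Lemma 3 is a confluence argument in the manner of Newman [New42]. Lemma 7 is a known bound on scaled projections [Ste89, BT90], which we reprove. Our reduction uses the two-circuit architecture of [SY91, FKL+19] and the digit encoding familiar from Subset Sum.

## 2 Basic Definitions and Notation

**Local Search.** A *state* $x=(x_1,\dots,x_n)$ assigns a value to each of $n\ge2$ variables or players. Two states are *neighbors* if they differ in one coordinate. We seek a state that has no neighbor of smaller *potential* $\Phi$. The potential is integer-valued, and $B\geq 4$ is an integer that bounds $|\Phi|$ and all numbers in the input. A pair of neighbors $(y,y')$ is *$\theta$-cheap* if $\Phi(y)+\Phi(y')\le2\theta$.

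**Max-Cut of Rank $r$.** We are given a symmetric integer matrix $W$ of rank $r$. Its off-diagonal entries are the edge weights, and its diagonal is arbitrary. The weight of the cut $x\in\{0,1\}^n$ equals $-\Phi(x)$, where
$$\Phi(x)=x^{\mathsf T}Wx+c^{\mathsf T}x$$
and $c_i=-\sum_jW_{ij}$. We allow any integer vector $c$. From a nonsingular principal $r\times r$ submatrix, we compute vectors $v_i\in\mathbb Z^r$ and a symmetric bilinear form, possibly indefinite, with $\langle v_i,v_j\rangle=2W_{ij}$.

**Weighted Congestion Games.** There are $m$ resources with latencies $\ell_e(t)=a_et+b_e$, where $a_e,b_e\ge0$. Player $i$ selects a set $x_i$ of resources from a given family, and has weight $w_{i,e}\geq 0$ on resource $e$. After scaling, all data are integers. The load of $e$ is $L_e=\sum_{i:e\in x_i}w_{i,e}$, and player $i$ pays $\sum_{e\in x_i}w_{i,e}\ell_e(L_e)$. A state is a PNE if no player can reduce her cost alone.

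In a *linear weighted congestion game*, $w_{i,e}=w_i>0$ for all $e$. This is the model of [FKL+19], with each player's cost multiplied by her weight. In the general case, we speak of *resource-dependent weights* [HKM11]. When a player deviates, the function
$$\Phi(x)=\sum_e\Big(a_eL_e^2+2b_eL_e+a_e\sum_{i:e\in x_i}w_{i,e}^2\Big)$$
changes by twice the change in her cost. Its local minima are therefore exactly the PNE.

**Crossovers.** All these potentials have the form
$$\Phi(x)=\tfrac12\langle L(x),L(x)\rangle+\sum_ic_i(x_i),$$
where $L(x)$ is a sum of one vector per coordinate. For Max-Cut, $L(x)=\sum_ix_iv_i$.

Split the coordinates into an outer and an inner part, and write $L=H+Y$ accordingly. Let $p|q$ be the state with the outer part of $p$ and the inner part of $q$. Expanding the squares gives
$$\langle H(p)-H(q),\,Y(p)-Y(q)\rangle=\Phi(p)+\Phi(q)-\Phi(p|q)-\Phi(q|p).\tag{1}$$

## 3 A Scaling Algorithm for Exact Local Optima

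We replace the states reachable by improving moves with a larger set, over which we can optimize approximately. A *relaxation* is a family of sets of states $R(x,D)$, one for each state $x$ and real $D\ge0$, with two properties.

- **(R1)** $R(x,D)$ contains $x$ and is nondecreasing in $D$. If it contains one end of a $(\Phi(x)+D)$-cheap pair, it contains the other.
- **(R2)** If $y\in R(x,D)$ and $\Phi(y)\le\Phi(x)+D$, then $R(y,D')\subseteq R(x,D+D')$ for all $D'\ge0$.

We call $x$ *$(\delta,\kappa)$-stable* if
$$\Phi(y)\ge\Phi(x)-\delta-\kappa D\qquad\text{for all }D\ge0\text{ and }y\in R(x,D).$$
Suppose that this holds with $\kappa\le1$, and put $\rho=\delta+D$. Then each end $y$ of a $(\Phi(x)+D)$-cheap pair in $R(x,D)$ satisfies
$$-\rho\le\Phi(y)-\Phi(x)\le3\rho.\tag{2}$$

Fix $\kappa_0$, the reciprocal of a positive integer. Let $T=\lceil\log_2B\rceil+2$ and $\Lambda=T/\kappa_0$. The algorithm starts from any state $x$ and runs phases $t=0,\dots,T-1$. Phase $t$ uses $\delta=2B/2^t$, $\eta=\delta/8$ and $\kappa'=(t+1)/\Lambda$, and has two steps.

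1. For each $D\in\{0,\eta,2\eta,\dots,\Lambda\delta\}$, make a *query*: find $y_D\in R(x,D+\eta)$ with $\Phi(y_D)\le\min_{R(x,D)}\Phi+\eta$.
2. Choose $D^*$ minimizing $\Phi(y_D)+\kappa'D$, and replace $x$ with $x'=y_{D^*}$.

**Lemma 1.** *At the start of each phase, $x$ is $(\delta,\kappa_0)$-stable. Each phase has $\Phi(x')\le\Phi(x)+\eta$. The final state is a local minimum.*

*Proof.* We show that after $t$ phases the state is $(2B/2^t,t/\Lambda)$-stable. This is trivial for $t=0$. In phase $t$,
$$\Phi(x')+\kappa'D^*\le\Phi(y_0)\le\Phi(x)+\eta.$$
Let $u\in R(x',D')$, and let $D$ be the least multiple of $\eta$ with $D\ge D^*+\eta+D'$. By (R2), $u\in R(x,D)$.

If $D\le\Lambda\delta$, then $\Phi(u)+\kappa'D\ge\Phi(y_D)+\kappa'D-\eta$. Otherwise, stability gives $\Phi(u)+\kappa'D\ge\Phi(x)-\delta+D/\Lambda\ge\Phi(x)$. In both cases,
$$\Phi(u)+\kappa'D\ge\Phi(x')+\kappa'D^*-\eta.$$
Since $D\le D^*+D'+2\eta$, we get $\Phi(u)\ge\Phi(x')-3\eta-\kappa'D'$. As $3\eta\le\delta/2$, this completes the induction.

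The final state $x$ is $(1/2,\kappa_0)$-stable. By (R1), an improving neighbor would lie in $R(x,0)$, and it would improve $\Phi$ by at least $1$. So there is none. ∎

It remains to design relaxations for which queries at stable states can be answered in polynomial time.

## 4 Computing Local Optima for Max-Cut of Fixed Rank

**Theorem 1.** *Let $W$ be a symmetric integer matrix of rank $r\geq1$, and let $c$ be an integer vector. A local minimum of $x^{\mathsf T}Wx+c^{\mathsf T}x$ on $\{0,1\}^n$ can be computed deterministically in time $n^{O(r^2)}(\log B)^{O(r)}$. In particular, Local-Max-Cut of fixed rank is solvable in polynomial time.*

For example, consider Node-Max-Cut on a graph of neighborhood diversity $k$. Its vertices form $k$ cliques or independent sets, and any two of these are completely joined or not joined at all. Put $w_v^2$ on the diagonal for the vertices in cliques. The resulting matrix has rank at most $k$, so the theorem applies for arbitrary vertex weights.

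*Proof sketch.* The complete proof is in Appendix A. We merge states into larger and larger subcubes. A variable may be freed once its vector $v_i$ lies in the ellipsoid generated by the variables that can already be flipped cheaply. There are only $n^{O(r^2)}$ sets of variables cut out by ellipsoids.

A dynamic program over these subcubes must know how the fixed variables act on the free ones. This is determined by a subset sum $H$, which could take exponentially many values. To bound their number, we record a coarse description of at most $r$ cheap flips whose vectors form a good basis for the free variables.

Suppose that two subcubes have the same description but very different sums $H$. By (1), exchanging their free parts produces a state of much smaller potential. This state belongs to the relaxation, which contradicts stability. Thus the coarse description determines the effect of $H$ to the precision that the current phase needs. ∎

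## 5 Weighted Congestion Games with a Fixed Number of Resources

### 5.1 Computing Equilibria on Fixed Networks

**Theorem 2.** *For every fixed $m$, a PNE of a linear weighted congestion game with $m$ resources can be computed deterministically in polynomial time. This remains true if each player has an arbitrary additional cost for each of her strategies.*

*Proof sketch.* The complete proof is in Appendix B. With more than two strategies, the construction of Section 4 would decide on the same player several times, and a dynamic program could not keep these decisions consistent. We instead sort the players by decreasing weight and follow the load $H_j$ of the first $j$ players.

The relaxation lets $H_j$ change along cheap moves, with a bounded amount of additional drift. By (1) and stability, the values of $H_j$ at which a cheap move can start lie near polynomially many almost flat hypersurfaces. Each is nearly orthogonal to the corresponding move. An induction on the dimension spanned by the moves then shows that even an arbitrarily long sequence of moves ends near one of polynomially many points. These points give the states of the dynamic program. ∎

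### 5.2 Hardness for Resource-Dependent Weights

**Theorem 3.** *There is a constant $m_0$ such that computing a PNE of a congestion game with resource-dependent weights and $m_0$ resources is PLS-complete, even if every latency function is $\ell(t)=t$ or $\ell(t)=1$.*

*Proof sketch.* The complete proof is in Appendix C. Each gate of a circuit is a player, and each wire is a digit of a subset sum. The square of this sum penalizes disagreement between the two ends of a wire. The wires are switched on and off in stack order, which makes it possible to do so at no cost. A gate may touch wires that are far apart in this order, and so it uses very different weights on different resources. Two copies of the circuit take turns: one certifies the current value, while the other is dismantled and rebuilt on the next solution. ∎

## 6 Conclusions and Future Work

For Local-Max-Cut and for linear weighted congestion games, large weights do not cause hardness as long as the rank or the number of resources is fixed. They do cause hardness when a player can have different weights on different resources.

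Our algorithms are not practical. The exponent is $O(r^2)$ in Theorem 1, and it grows at least exponentially with $m$ in our proof of Theorem 2. It would be interesting to know whether either problem is fixed-parameter tractable, or has a strongly polynomial algorithm. Since the algorithms jump between states, they say nothing about the length of improvement sequences. We also do not know whether Theorem 3 holds on a fixed network, or with three strategies per player.

## A The Proof of Theorem 1

A variable with $v_i=0$ interacts with no other variable, so we fix it optimally and delete it. We write $J+i$ for $J\cup\{i\}$, and $y^k$ for the state $y$ with bit $k$ flipped.

### A.1 The Relaxation

For $F\subseteq[n]$, let
$$\operatorname{ell}(F)=\Big\{k:\ v_k=\sum_{i\in F}\alpha_iv_i\text{ for some reals with }\sum_{i\in F}\alpha_i^2\le1\Big\}.$$
This set contains $F$ and is monotone in $F$, and $\operatorname{ell}(\emptyset)=\emptyset$. Membership can be tested by linear algebra.

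Let $\mathcal J$ consist of all sets $\{k:v_k\in U,\ q(v_k)\le1\}$, where $U$ is spanned by some of the $v_i$ and $q$ is a quadratic form. Every $\operatorname{ell}(F)$ belongs to $\mathcal J$. For a given $U$, these sets are determined by the sign patterns of at most $n$ affine functions of the coefficients of $q$. Hence $|\mathcal J|=n^{O(r^2)}$, and we can list $\mathcal J$ by extending sign patterns one function at a time with linear programming.

A *cube* $Q$ is the set of states obtained by fixing the variables outside a *free set* $J(Q)$. A state is a cube with empty free set. The *profile* $\Phi_Q$ is the restriction of $\Phi$ to $Q$, viewed as a function on $\{0,1\}^{J(Q)}$. Distances between profiles are in the maximum norm.

For a threshold $\theta$, we define a digraph $G_\theta$ on the cubes with free sets in $\mathcal J$. The arcs leaving $Q$ are defined by induction on $|J(Q)|$.

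- The *members* of $Q$ are the states from which $Q$ is reachable. A state is a member of itself.
- $\operatorname{Flip}(Q)$ is the set of $k\in[n]$ such that $(y,y^k)$ is $\theta$-cheap for some member $y$ of $Q$.
- Let $Q\subsetneq Q'$ have free sets $J,J'$, and let $i\in[n]$. There is an arc $Q\to Q'$ of *type* $(J,i,J')$ if
$$J+i\ \subseteq\ J'\ \subseteq\ \operatorname{ell}\big(\operatorname{Flip}(Q)\cap(J+i)\big).$$

We allow $i\in J$. A cube without members has no outgoing arc. Along an arc, the set of members and the set $\operatorname{Flip}$ can only grow.

**Lemma 2.** *Let $S,\bar S$ be cubes with the same free set $K$, and suppose that $\Phi_S\le\Phi_{\bar S}+t$ pointwise. Let $\bar Q\subseteq\bar S$ be a vertex of $G_\theta$, and let $Q$ be its copy in $S$. Then the copies of the members of $\bar Q$ are members of $Q$ in $G_{\theta+t}$. If an arc of type $(J,i,J')$ with $i\in K$ leaves $\bar Q$ in $G_\theta$, an arc of the same type leaves $Q$ in $G_{\theta+t}$.*

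*Proof.* We use induction on $|J(\bar Q)|$. On a path ending at $\bar Q$, every arc has a smaller tail, and its index $i$ lies in $J(\bar Q)\subseteq K$. So the path can be copied, which proves the first claim. The copy of a $\theta$-cheap pair in $\bar S$ is $(\theta+t)$-cheap. Hence $\operatorname{Flip}(\bar Q)\cap K\subseteq\operatorname{Flip}(Q)$, which proves the second. ∎

Taking $S=\bar S=\{0,1\}^n$ shows that $G_\theta$ only gains arcs as $\theta$ grows.

**Lemma 3.** *Every vertex of $G_\theta$ reaches exactly one sink.*

*Proof.* Consider arcs $Q\to Q_1$ and $Q\to Q_2$ of types $(J,i_1,J_1)$ and $(J,i_2,J_2)$. Put $F=\operatorname{Flip}(Q)\cap(J+i_1+i_2)$. Let $Q_3\supseteq Q$ be the cube with free set $\operatorname{ell}(F)$, which contains $J_1\cup J_2$.

We have $F\subseteq\operatorname{Flip}(Q_1)\cap(J_1+i_2)$ and $J_1+i_2\subseteq\operatorname{ell}(F)$. So either $Q_1=Q_3$ or $Q_1\to Q_3$ is an arc. The same holds for $Q_2$. The lemma follows by downward induction on $|J|$. ∎

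Let $C_\theta(x)$ be the class of states that reach the same sink as $x$. By Lemma 3, two states are in the same class exactly when they are members of a common cube. The classes can only merge as $\theta$ grows. If $(y,y^k)$ is $\theta$-cheap, both states have an arc to the same cube with free set $\operatorname{ell}(\{k\})$. It follows that
$$R(x,D)=C_{\Phi(x)+D}(x)$$
satisfies (R1) and (R2). We use it with $\kappa_0=1/(8rn^2)$.

### A.2 Stable States Have Few Profiles

Consider an arc $Q\to Q'$ of type $(J,i,J')$. Start from $J+i$ and add the remaining elements of $J'$ one at a time, in increasing order. The cubes containing $Q$ with these free sets, including $J+i$ and $J'$, are the *stages* of the arc.

Given $x$, a cube is *$\theta$-relevant* if it is a state of $C_\theta(x)$, or a stage of an arc whose tail has members in $C_\theta(x)$. The tail of such an arc is itself relevant. The free sets of relevant cubes belong to a fixed family of $n^{O(r^2)}$ sets.

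**Lemma 4.** *Let $x$ be $(\delta,\kappa_0)$-stable, let $\theta=\Phi(x)+D$ with $D\geq0$, and put $\rho=\delta+D$. For every $K$, the profiles of the $\theta$-relevant cubes with free set $K$ can be divided into $n^{O(r^2)}$ groups of diameter at most $22rn^2\rho$.*

*Proof.* Shift $\Phi$ so that $\Phi(x)=0$. Either $C_\theta(x)=\{x\}$, or every state in it has an outgoing arc and thus belongs to a cheap pair. So (2) settles the case $K=\emptyset$.

Now let $S$ be a relevant stage, with free set $K$, of an arc $Q\to Q'$ of type $(J,i,J')$. We regard $K$ as the inner part in (1). Put $F=\operatorname{Flip}(Q)\cap(J+i)$, which is nonempty. Choose $I\subseteq F$ so that $(v_k)_{k\in I}$ is a basis of maximum volume for the span of $(v_k)_{k\in F}$.

By Cramer's rule, each $v_k$ with $k\in F$ has coordinates in $[-1,1]$ in this basis. So each $v_k$ with $k\in K\subseteq\operatorname{ell}(F)$ has coordinates in $[-n,n]$. Every inner sum $Y$, and every difference of two inner sums, has coordinates in $[-n^2,n^2]$.

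For each $k\in I$, choose a member $u$ of $Q$ such that $(u,u^k)$ is cheap, and call it the *witness* of $k$. The *label* of $S$ consists of the type of the arc, the set $I$, and the following data for each $k\in I$: bit $k$ of its witness $u$, and the coordinates of $Y(u)$ rounded down to multiples of $1/(4r)$. There are $n^{O(r^2)}$ labels.

Let $\bar S$ have the same free set and label as $S$. Put
$$\Delta=H(S)-H(\bar S),\qquad\mu=\max_{k\in I}|\langle\Delta,v_k\rangle|,\qquad t=rn^2\mu.$$
The function $\Phi_S-\Phi_{\bar S}$ is a constant plus $\langle\Delta,Y\rangle$, so it varies by at most $t$.

*Claim.* Let $\bar u$ be the witness of $k$ for $\bar S$, and let $q\in\{\bar u,\bar u^k\}$. Then the copy $\tilde q$ of $q$ in $S$ satisfies $\Phi(\tilde q)\ge-\rho-\kappa_0t$.

If $\Phi(\tilde q)\ge\Phi(q)$, this follows from (2). Otherwise $\Phi_S\le\Phi_{\bar S}+t$ everywhere. By Lemma 2, in $G_{\theta+t}$ the copy of $\bar u$ is then a member of the cube with free set $J'$ that contains $S$. This cube is $Q'$, which has members in $C_\theta(x)$. Moreover, the copy of $(\bar u,\bar u^k)$ is $(\theta+t)$-cheap. Hence $\tilde q\in R(x,D+t)$, and stability proves the claim. It also holds with $S$ and $\bar S$ exchanged.

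Let $u,\bar u$ be the two witnesses of $k$, and put $\Gamma=Y(u)-Y(\bar u)$. Apply (1) to $(p,q)=(u^k,\bar u)$ and to $(p,q)=(u,\bar u^k)$. With (2) and the claim, we obtain
$$\langle\Delta,\Gamma\pm v_k\rangle\le8\rho+2\kappa_0t=8\rho+\mu/4$$
for both signs. Since the labels agree, $|\langle\Delta,\Gamma\rangle|\le\mu/4$. Therefore $\mu\le8\rho+\mu/2$, that is, $\mu\le16\rho$.

By the claim and (2), $\Phi_S-\Phi_{\bar S}\ge-4\rho-\kappa_0t\ge-6\rho$ at the inner part of $\bar u$. Thus $\Phi_S-\Phi_{\bar S}\ge-6\rho-t\ge-22rn^2\rho$ everywhere. The upper bound is symmetric. ∎

### A.3 Answering the Queries

For $s\in\{0,1\}^K$, write $Y(s)=\sum_{k\in K}s_kv_k$. A *node on $K$* is a function
$$s\mapsto\tfrac12\langle Y(s),Y(s)\rangle+\sum_{k\in K}c_ks_k+\alpha+\lambda(Y(s)),$$
where $\alpha$ is a number and $\lambda$ is a linear functional on the span of $(v_k)_{k\in K}$. Every profile is a node, and the nodes on $K$ form an affine space of dimension at most $r+1$. An *$\omega$-net for $\theta$* is a list of nodes such that the profile of every $\theta$-relevant cube is within $\omega$ of a listed node.

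**Lemma 5.** *Let an $\omega$-net for $\theta$ be given, and put $\theta'=\theta+6n\omega$. In time polynomial in the size of the net, $n^{r^2}$ and $\log B$, we can compute:*

1. *a state $y\in C_{\theta'}(x)$ with $\Phi(y)\le\min_{C_\theta(x)}\Phi+3n\omega$;*
2. *an $\omega$-net for $\theta$ in which every node is within $2n\omega$ of the profile of a $\theta'$-relevant cube.*

*Proof.* Add to the list the exact profiles of the cubes that contain $x$ and have free sets in $\mathcal J$. Call these nodes *roots*.

A *step* with bit $b$ leads from a listed node $\varphi$ on $K$ to a listed node on $K\setminus\{k\}$ that is within $2\omega$ of the restriction of $\varphi$ to $s_k=b$. Let $J\subsetneq J'$ belong to $\mathcal J$, and let $i\in J'$. A *descent* of type $(J,i,J')$ is a sequence of steps through the free sets of the stages in reverse order, from $J'$ to $J+i$, followed by a step to $J$ if $i\notin J$.

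We define *valid* descents by induction on $|J|$. A *valid path* is a possibly empty concatenation of valid descents that ends at a node on $\emptyset$. That node is a number, the *value* of the path. The bits of the path spell an assignment.

Consider a descent of type $(J,i,J')$, with node $\varphi$ on $J+i$ and last node $\psi$. Let $F$ contain those $k\in J+i$ for which some valid path from $\psi$ satisfies
$$2\cdot\text{value}+\varphi(s^k)-\varphi(s)\le2\theta+4\omega.\tag{3}$$
Here $s$ is the assignment spelled by the path, extended by the descent's bit for $i$ if $i\notin J$. The descent is valid if $J'\subseteq\operatorname{ell}(F)$.

Validity depends only on the type, on $\varphi$ and $\psi$, and on that bit. With one copy of the nodes for each type, valid paths are therefore the paths of an acyclic graph of polynomial size. Once $s_k$ is fixed, $\varphi(s^k)-\varphi(s)$ is affine in $s$. So (3) can be tested by shortest paths, and we can build the graph in order of increasing $|J|$.

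We *accept* a root if some valid path from it spells the bits of $x$. Among all valid paths from accepted roots, we take one of least value. We output its assignment, completed by the bits of $x$. The new net consists of all nodes on valid paths from accepted roots.

*Completeness.* Assign to each $\theta$-relevant cube a listed node within $\omega$ of its profile, using the root for the sink of $x$. Each arc whose tail has members in $C_\theta(x)$, read backwards, becomes a descent.

These descents are valid, by induction on the size of the tail $Q$. Indeed, each member $y$ of $Q$ is spelled by a valid path whose value is within $\omega$ of $\Phi(y)$. For this path, the left side of (3) is at most $\Phi(y)+\Phi(y^k)+4\omega$. So $F\supseteq\operatorname{Flip}(Q)\cap(J+i)$.

Consequently, the root of the sink is accepted, and every state of $C_\theta(x)$ is spelled by a valid path from it, with error at most $\omega$ in the value. The node of every relevant cube lies on a valid path from this root.

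*Soundness.* The bits of any sequence of steps from a root determine a cube. Its profile is within $2n\omega$ of the node reached. We claim that every valid descent reached in this way corresponds to an arc of $G_{\theta'}$.

By induction on $|J|$, all valid paths from its last node spell members of the corresponding cube $Q$. For the state $y$ of such a path, (3) gives
$$\Phi(y)+\Phi(y^k)\le2\theta+4\omega+8n\omega\le2\theta'.$$
So $F\subseteq\operatorname{Flip}(Q)$ in $G_{\theta'}$, and the arc exists.

In particular, $x$ is a member of the cube of each accepted root. All valid paths from such a root therefore spell states of $C_{\theta'}(x)$ and pass through $\theta'$-relevant cubes. Their values have error at most $2n\omega$. Both statements follow. ∎

*Proof of Theorem 1.* In each phase, let $\omega=\eta/(6n)$ and $\theta^*=\Phi(x)+2\Lambda\delta$. We maintain an $\omega$-net for $\theta^*$. It is also a net for every smaller threshold, so Lemma 5(1) answers all queries.

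We first note that a ball of nodes of radius $A\omega$, for $A\geq1$, can be covered explicitly by $(An)^{O(r)}$ balls of radius $\omega/2$. To do so, describe a node by $\alpha$ and by the values of $\lambda$ on a maximum-volume basis among $(v_k)_{k\in K}$. These parameters vary by $O(A\omega)$ in the ball. Changing each of them by at most $\omega/(4rn)$ changes the node by at most $\omega/2$, so a grid of this spacing suffices. In the first phase, all profiles on $K$ are within $2B=48n\omega$ of one another. This gives the first net.

At the end of a phase, the new state $x'$ lies in $C_{\theta^*}(x)$. By Lemma 1, the new threshold $\Phi(x')+\Lambda\delta$ is at most $\theta^*$. So every cube relevant in the next phase is $\theta^*$-relevant now. Apply Lemma 5(2) to $\theta^*$, and keep a maximal $\omega$-separated subset of the nodes on each $K$. The result is a $2\omega$-net.

By Lemma 4 with $D=2\Lambda\delta+\eta$, its nodes lie in $n^{O(r^2)}$ sets of diameter $O(rn^3\Lambda\omega)$. Comparing volumes in dimension at most $r+1$ bounds their number by $n^{O(r^2)}\Lambda^{O(r)}$, independently of the size of the previous net. We refine this net to precision $\omega/2$ for the next phase.

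Each parameter of a node is a parameter of an exact profile plus a multiple of the current grid spacing, so it has polynomial length. Since $\Lambda=O(rn^2\log B)$, the theorem follows from Lemma 1. ∎

## B The Proof of Theorem 2

We identify strategies with vectors in $\{0,1\}^m$ and sort the players so that $w_1\ge\dots\ge w_n$. Resources of slope zero and additional strategy costs are absorbed into the terms $c_i$. If two strategies of a player then have the same vector, we keep the cheaper one. After renaming the slopes,
$$\Phi(y)=\tfrac12\langle L(y),L(y)\rangle+\sum_ic_i(y_i),\qquad L(y)=\sum_iw_iy_i,\qquad\langle u,v\rangle=\sum_ea_eu_ev_e,$$
with all $a_e>0$. For each *level* $j\in[n]$, define
$$H_j(y)=\sum_{i\le j}w_iy_i,\qquad Y_j(y)=\sum_{i>j}w_iy_i,\qquad\|u\|_j=w_j\max_ea_e|u_e|.$$
These norms are nonincreasing in $j$.

A *direction* is a nonzero vector in $\{0,\pm1\}^m$. All subspaces below are spanned by directions. Constants in $O(\cdot)$ depend only on $m$. We use $\kappa_0=\varepsilon/4$, where $1/\varepsilon$ is an integer depending only on $m$, chosen in Lemma 8.

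### B.1 The Relaxation

A *link* is a pair of points of $\mathbb R^m$ whose difference, its *displacement*, is a positive multiple of a direction. A *chain* from $p$ to $q$ is a sequence
$$p=p_0,\ p_1,\ \dots,\ p_{2h+1}=q\qquad(h\ge0)$$
in which $(p_1,p_2),(p_3,p_4),\dots,(p_{2h-1},p_{2h})$ are designated links. Its *drift* at level $j$ is the maximum, over $s<t$, of the $\|\cdot\|_j$-distance from $p_t-p_s$ to the span of the displacements of the links contained in $p_s,\dots,p_t$.

Three facts follow directly from this definition.

- **(D1)** Moving the last point by $t$ increases the drift by at most $t$. Moving all points by at most $t$, while preserving the displacements, increases it by at most $2t$.
- **(D2)** If we concatenate two chains and omit their common point, the drift is at most the sum of their drifts.
- **(D3)** Extending a chain that ends at $q$ by a link $(q,q')$ and the final point $q'$ does not increase the drift.

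If neighbors $y,y'$ differ in a player $i\le j$, their *trace* at level $j$ is the link $(H_j(y),H_j(y'))$. Let $R(x,D)$ be the smallest set $R$ closed under the following rule.

> Add $y$ to $R$ if, for every $j$, there is a chain from $H_j(x)$ to $H_j(y)$ with drift at most $D$ at level $j$, whose links are level-$j$ traces of $(\Phi(x)+D)$-cheap pairs starting in $R$.

Every state of $R(x,D)$ has such chains. Chains without links show that $x\in R(x,D)$, and the set is monotone in $D$. Suppose that a cheap pair starts in $R(x,D)$ and moves player $i$. We extend the chains at levels $j\ge i$ by (D3) and keep the others. This proves (R1).

For (R2), prepending the chains of $y$ and using (D2) shows that $R(x,D+D')$ is closed under the rule that defines $R(y,D')$.

### B.2 Stable States Have Few Partial Loads

In this subsection, $x$ is $(\delta,\kappa_0)$-stable, $D$ and $j$ are fixed, $\rho=\delta+D$ and $\|\cdot\|=\|\cdot\|_j$. A *move* is a $(\Phi(x)+D)$-cheap pair $(y,y')$ in $R(x,D)$ whose states differ in a player $i\le j$.

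The *label* of a move consists of $i$, $y_i$, $y_i'$, and the coordinates of $Y_j(y)$ rounded down to multiples of $\varepsilon w_j/(2m)$. Since $Y_j(y)\in[0,nw_j]^m$, there are $N=O(n(n/\varepsilon)^m)$ labels.

**Lemma 6.** *Let $(y,y')$ and $(\bar y,\bar y')$ be moves with the same label. Put $z=y_i'-y_i$ and $\Delta=H_j(y)-H_j(\bar y)$. Then*
$$w_j|\langle z,\Delta\rangle|\le\varepsilon\|\Delta\|+16\rho.$$

*Proof.* Shift $\Phi$ so that $\Phi(x)=0$. Let $d=w_iz$ and $\Gamma=Y_j(y)-Y_j(\bar y)$, and regard players $1,\dots,j$ as the outer part.

Consider a crossover of one of $y,y'$ with one of $\bar y,\bar y'$, in either order. At each level $k\le j$, its partial load is that of one of these four states. At each level $k>j$, it differs from one of them by $\pm\Delta$, and $\|\Delta\|_k\le\|\Delta\|$. By (D1), the crossover lies in $R(x,D+\|\Delta\|)$. So its potential is at least $-\rho-\kappa_0\|\Delta\|$.

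Applying (1) to $(y',\bar y)$ and to $(y,\bar y')$, and using (2), we get
$$\langle\Delta\pm d,\Gamma\rangle\le8\rho+\varepsilon\|\Delta\|/2.$$
Equality of the labels gives $|\langle\Delta,\Gamma\rangle|\le\varepsilon\|\Delta\|/2$. Hence $|\langle d,\Gamma\rangle|\le8\rho+\varepsilon\|\Delta\|$. Finally,
$$\langle d,\Delta+\Gamma\rangle=\big(\Phi(y')-\Phi(y)\big)-\big(\Phi(\bar y')-\Phi(\bar y)\big)$$
has absolute value at most $8\rho$. The lemma follows, since $w_i\ge w_j$. ∎

Let $P_U$ be the orthogonal projection onto $U$ with respect to $\langle\cdot,\cdot\rangle$. The next bound is independent of the slopes, which may differ exponentially.

**Lemma 7.** *If the directions $z_1,\dots,z_k$ form a basis of $U$, then*
$$\|P_Uu\|\le m!\,w_j\max_h|\langle z_h,u\rangle|.$$
*In particular, $\|P_Uu\|=O(\|u\|)$.*

*Proof.* Let $A=\operatorname{diag}(a_e)$, and let $Z$ have columns $z_h$. Then $AP_Uu=X^{\mathsf T}Z^{\mathsf T}Au$, where $X=(Z^{\mathsf T}AZ)^{-1}Z^{\mathsf T}A$. By Cramer's rule and the Cauchy–Binet formula, each entry of $X$ equals
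$$\frac{\sum_Ia_I\det Z_I\,\det Z'_I}{\sum_Ia_I(\det Z_I)^2}.$$
Here $I$ ranges over sets of $k$ rows, $a_I=\prod_{e\in I}a_e$, and $Z'$ is $Z$ with one column replaced by a unit vector. The determinants are integers, and $|\det Z'_I|\le(k-1)!$. So the entries of $X$ are at most $(k-1)!$ in absolute value, which proves the first bound. The second follows from $w_j|\langle z,u\rangle|\le m\|u\|$. ∎

Call a chain *good* if it has drift at most $D$ and its links are traces of moves.

**Lemma 8.** *If $\varepsilon$ is small enough in terms of $m$, the last points of the good chains starting at $H_j(x)$ can be divided into $n^{O(1)}$ groups of diameter $O(\rho)$.*

*Proof.* Consider a good chain, with any first point, whose displacements span a subspace $U$ of dimension $k$. We define its *signature* recursively. For $k=0$ it is empty.

For $k\ge1$, find the first link at which the span of the displacements becomes $U$. The part up to the start of this link is a good chain that spans a subspace of dimension $k-1$. Record the signature of this part and the label of the link. Then do the same from the other end of the chain. The signature determines $U$, and there are at most $N^{2^{k+1}-2}$ signatures in dimension $k$.

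For two good chains with the same signature, let $\Delta_0$ and $\Delta_1$ be the differences of their first and of their last points. We prove by induction on $k$ that, for $b=0,1$,
$$\|P_U\Delta_b\|\le C_k(\varepsilon\|\Delta_b\|+\rho),\tag{4}$$
$$\|\Delta_1-\Delta_0\|\le C_k'(\varepsilon\|\Delta_b\|+\rho).\tag{5}$$
The constants $C_k,C_k'$, and those hidden below, do not depend on $\varepsilon$.

First we show that (4) implies (5). By the drift bound, $\Delta_1-\Delta_0$ is within $2D$ of $U$. By Lemma 7, its component orthogonal to $U$ has norm $O(\rho)$. So (4) gives
$$\|\Delta_1-\Delta_0\|\le C_k\varepsilon\big(2\|\Delta_b\|+\|\Delta_1-\Delta_0\|\big)+O(\rho).$$
This yields (5), provided that $C_k\varepsilon\le1/2$. We choose $\varepsilon\leq 1$ so that this holds for all $k\le m$.

Inequality (4) is trivial for $k=0$. For $k\ge1$, let $U'$ be the subspace spanned by the recorded initial parts. Let $z$ be the direction of the recorded links that follow them, and let $\Delta'$ be the difference of the starting points of these links. By (5) for the initial parts,
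$$\|\Delta'-\Delta_0\|=O(\varepsilon\|\Delta_0\|+\rho).$$
Lemma 6, applied to $\Delta'$, now gives $w_j|\langle z,\Delta_0\rangle|=O(\varepsilon\|\Delta_0\|+\rho)$.

The same bound holds for every direction $z'\in U'$, by (4) for the initial parts and the identity $\langle z',\Delta_0\rangle=\langle z',P_{U'}\Delta_0\rangle$. Lemma 7 then gives (4) for $b=0$. Links with equal labels have equal displacements, so the same argument from the other end gives (4) for $b=1$.

For chains that start at $H_j(x)$ we have $\Delta_0=0$, and (5) gives $\|\Delta_1\|=O(\rho)$. ∎

### B.3 Answering the Queries

Fix a query $(x,D)$, and let $\omega=\eta/4$.

**Rounding.** For each resource, choose a power of two $s_e$, possibly fractional, with $\omega\le a_es_e^2<4\omega$. Put
$$g_{j,e}=\frac{\omega}{mn\,a_e\max(w_j,s_e)}.$$
Let $\hat H_0(y)=0$. Obtain $\hat H_j(y)$ from $\hat H_{j-1}(y)+w_jy_j$ by rounding each coordinate $e$ down to a multiple of $g_{j,e}$.

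Since $g_{j,e}$ is nondecreasing in $j$, the accumulated error in coordinate $e$ is at most $ng_{j,e}$. With $\xi(y)=L(y)-\hat H_n(y)$, this gives
$$\|H_j(y)-\hat H_j(y)\|_j\le\omega,\qquad0\le\langle\xi(y),\xi(y)\rangle\le\omega.\tag{6}$$
If $\hat H_n(y)=h$, then
$$\Phi(y)-\tfrac12\langle\xi(y),\xi(y)\rangle=\langle h,L(y)\rangle-\tfrac12\langle h,h\rangle+\sum_ic_i(y_i).\tag{7}$$
For fixed $h$, the right side is additive over the players. For a neighbor $y'$ with $L(y')=L(y)+d$, the same formula with $y'$ and $h+d$ on the right gives $\Phi(y')-\frac12\langle\xi(y),\xi(y)\rangle$.

**The closure.** We build sets of points $V_j$ and sets of links $M_j$. Initially $V_0=\{0\}$, and all other sets are empty. Let $\mathcal P$ denote the set of states $y$ with $\hat H_j(y)\in V_j$ for all $j$. We apply two rules until neither adds anything.

- **(a)** Let $q$ be the level-$j$ rounding of $v+w_j\sigma$, where $v\in V_{j-1}$ and $\sigma$ is a strategy of player $j$. Add $q$ to $V_j$ if some chain from $H_j(x)$ to $q$, with links in $M_j$, has drift at most $D+2\omega$.
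- **(b)** Let $y\in\mathcal P$, let $y'$ differ from $y$ in player $i$, and put $d=L(y')-L(y)$. If
$$\Phi(y)+\Phi(y')-\langle\xi(y),\xi(y)\rangle\le2\Phi(x)+2D,$$
add $(\hat H_j(y),\hat H_j(y)+d)$ to $M_j$ for every $j\ge i$.

**Lemma 9.** *At termination, $R(x,D)\subseteq\mathcal P\subseteq R(x,D+\eta)$. Moreover, all sets $V_j$ and $M_j$ have size $(n\Lambda)^{O(1)}$.*

*Proof.* For the first inclusion, we show that $\mathcal P$ is closed under the rule that defines $R(x,D)$. Suppose that $y$ has the required chains, built from cheap pairs that start in $\mathcal P$. Replace each trace by the link that (b) adds for its pair, and replace the last point by $\hat H_j(y)$. By (6) and (D1), the drift is at most $D+2\omega$. By induction on $j$, rule (a) puts $\hat H_j(y)$ in $V_j$.

We prove that the second inclusion holds throughout the process. As long as it holds, each pair used in (b) is $(\Phi(x)+D+\eta)$-cheap and starts in $R(x,D+\eta)$. In a chain used by (a), replace the links by the true traces, and move the last point by at most $\omega$. The drift is then at most $D+4\omega=D+\eta$. So every state that enters $\mathcal P$ lies in $R(x,D+\eta)$.

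The same argument shows that every point of $V_j$ ends a good chain for the parameter $D+\eta$. By Lemma 8, $V_j$ is covered by $n^{O(1)}$ sets of $\|\cdot\|_j$-diameter $O(\Lambda\omega)$. We count the values of each coordinate $e$ in $V_j$.

If $w_j\ge s_e$, one grid step has norm $\omega/(mn)$. So coordinate $e$ takes $(n\Lambda)^{O(1)}$ values.

If $w_j<s_e$, let $j'$ be the last index with $w_{j'}\ge s_e$, or $0$ if there is none. Every point of $V_j$ descends from a point of $V_{j'}$, and their $e$-th coordinates differ by at most $2ns_e$. Since $g_{j,e}>s_e/(4mn)$, each value at level $j'$ gives $O(n^2)$ values at level $j$.

Thus $|V_j|=(n\Lambda)^{O(1)}$. Finally, $|M_j|\le3^mn|V_j|$. ∎

*Proof of Theorem 2.* The states of $\mathcal P$ are the paths in a layered graph on $V_0,\dots,V_n$. To apply (b), we enumerate $i\le j$, the two strategies of player $i$, and the points $\hat H_j(y)$ and $\hat H_n(y)$. By (7), what remains is a shortest path problem.

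To apply (a), note that there are $O(1)$ subspaces $U$. The distance to $U$ is the maximum of $O(1)$ linear functionals $f$, namely the vertices of the polytope of functionals that vanish on $U$ and have dual norm at most one. A chain has drift at most $D+2\omega$ exactly when
$$f(p_t)-f(p_s)\le D+2\omega$$
for all such $U$ and $f$, and all $s<t$ for which the displacements between $p_s$ and $p_t$ lie in $U$.

We build the chain point by point. We remember its current point, whether a link comes next, and one number for each pair $(U,f)$: the minimum of $f$ on the longest final part whose displacements lie in $U$. Every point is $H_j(x)$, $q$, or an end of a link in $M_j$. So there are polynomially many such records, and (a) is a reachability test in a graph of polynomial size.

By Lemma 9, the closure is therefore computed in polynomial time. We then minimize (7) over $\mathcal P$, using one shortest path computation for each $h\in V_n$. By (6) and Lemma 9, the minimizer answers the query. Since $\Lambda=O(\log B)$, the theorem follows from Lemma 1. ∎

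## C The Proof of Theorem 3

Membership in PLS follows from the potential function. We reduce from the following problem: given circuits $S:\{0,1\}^n\to\{0,1\}^n$ and $V:\{0,1\}^n\to\mathbb N$, find $x$ with $V(S(x))\ge V(x)$. It is PLS-hard, since Circuit-Flip [JPY88] is the case where $S$ returns a best neighbor.

### C.1 From Sums of Squares to Games

Suppose that each player has at most $q$ states. A *form* is an expression $\alpha_0+\sum_i\alpha_i\chi_i$ with rational coefficients, where $\chi_i\in\{0,1\}$ is a function of the state of player $i$. A function is *separable* if it is a sum of functions of single players. Every separable function is a sum of $q$ forms, one for each state.

**Lemma 10.** *Let $E$ be a separable function plus the squares of $m'$ forms. Up to a positive factor and an additive constant, $E$ is the potential of a game with resource-dependent weights and $m'+q$ resources, each of latency $t$ or $1$.*

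*Proof.* For each form, create a resource of latency $t$ on which player $i$ has weight $|\alpha_i|$. If $\alpha_i>0$, she uses it in the states with $\chi_i=1$. If $\alpha_i<0$, she uses it in those with $\chi_i=0$. The load equals the form plus a constant. So the resource contributes the square of the form plus a separable function.

Add $q$ resources of latency $1$. Each player uses the $s$-th of them exactly in her $s$-th state. The weights on these resources can produce any separable function, up to an additive constant. Finally, scale to clear denominators. ∎

It suffices to construct such an $E$, with $m'$ and $q$ constant, whose local minima yield solutions.

### C.2 The Construction

Combine $S$ and $V$ into one circuit in which every node has in-degree and out-degree at most two. Output nodes have one entering wire and no leaving wire, and no wire joins an input to an output. Number the wires $1,\dots,K$ so that the wires entering a node precede those leaving it. Wire $k$ has two *slots*: slot $2k-1$ belongs to its tail, and slot $2k$ to its head. We take two copies of the circuit, called *sides*.

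**Circuit players.** An input node holds an input bit. Every other node holds a bit $\beta_k$ for each entering wire $k$. Let $\alpha_k$ be the value that the tail of wire $k$ computes from the bits it holds. Each node also holds a bit $e_s$ for each of its slots, and slot $s$ is *on* if $e_s=1$. The *height* of side $X$ is $h_X=\sum_se_s$.

Each node is a player, with one exception. For each $i$, the $i$-th input nodes and the $i$-th output nodes of $S$, on both sides, together form a single player who holds all their bits. Every player touches at most four wires of each side. So we can color the wires of a side with seven colors such that wires touching a common player get different colors.

**Pointers.** Each side has two *registers*. Each register has a player for every $(h,g)\in\{0,\dots,2K\}\times\{0,1\}$, called a *pointer*, who is either active or idle.

**The controller.** This player chooses a side $Z$ and a bit $d$. Let $\bar Z$ be the other side, and put $d_Z=1$ and $d_{\bar Z}=d$. The intention is that side $X$ grows if $d_X=1$ and shrinks if $d_X=0$.

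Every player has at most $q=2^{10}$ states. We define five integer-valued functions. All except $E_4$ are summed over the two sides $X$.

1. If the two registers have $N_1$ and $N_2$ active pointers, then
$$E_1=N_1(N_1-1)+N_2(N_2-1)+(N_1+N_2-1)(N_1+N_2-2).$$

2. Each active pointer $(h,g)$, with $t=h+g$, contributes to $E_2$ the amount
$$\sum_{s<t}(t-s)(1-e_s)+\sum_{s>t}(s-t)e_s\ =\ \sum_sse_s-th_X+\binom t2.$$
This vanishes exactly when all slots below $t$ are on and all slots above $t$ are off.

3. Let $\gamma_k=4^{K-k}$. For each color $c$ and bit $b$, let
$$G_{c,b}=\sum_{k\text{ of color }c}\gamma_k\big(e_{2k-1}[\alpha_k=b]-e_{2k}[\beta_k=b]\big).$$
By the choice of the coloring, this is a form. Put
$$E_3=\sum_{c,b}G_{c,b}^2-\sum_k\gamma_k^2(e_{2k-1}-e_{2k}).$$

4. Let $\mathrm{val}_Z$ be the number held at the outputs of $V$ on side $Z$. Let $\mu_Z$ be the Hamming distance between the outputs of $S$ on side $Z$ and the inputs of side $\bar Z$. Put
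$$E_4=M(2K-h_Z)+M'\,\mathrm{val}_Z+\begin{cases}\mu_Z+h_{\bar Z}+1&\text{if }d=0,\\(4K+3)\mu_Z-h_{\bar Z}&\text{if }d=1.\end{cases}$$
The integer $M'$ exceeds the range of the last term, and $M$ exceeds the range of the last two terms together. For each fixed state of the controller, $E_4$ is separable.

5. Each active pointer $(h,g)$ contributes to $E_5$ the amount
$$2(2g-1)(h_X-h)+2[g\ne d_X]-1.$$

Choose positive integers $\lambda_2,\dots,\lambda_5$ so that every lexicographic decrease of $(E_2,\dots,E_5)$ decreases $\sum_{k\ge2}\lambda_kE_k$ by at least $1$.

The functions $E_1$ and $E_3$ already have the shape required by Lemma 10. We take their multipliers to be perfect squares. Each of $\lambda_2E_2$, $\lambda_4E_4$ and $\lambda_5E_5$ is a separable function plus a constant number of products $ff'$ of forms. In each product, $f=\sum_if_i\chi_i$ involves either only the activity bits of one register, or only the controller. We replace $ff'$ by
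$$\Big(\frac f\zeta+\frac{\zeta f'}2\Big)^2-\frac1{\zeta^2}\sum_if_i^2\chi_i\ =\ ff'+\frac{\zeta^2f'^2}4+\frac2{\zeta^2}\sum_{i<i'}f_if_{i'}\chi_i\chi_{i'}.$$
The factors $f$ and $f'$ involve disjoint sets of players, so the expression being squared is a form. The last sum vanishes when $E_1=0$. We choose $\zeta>0$ so small that the terms $\zeta^2f'^2/4$ always total less than $1$.

Finally, we add $\lambda_1E_1$, with $\lambda_1$ larger than the range of everything else, and call the result $E$. It uses a constant number of squares, and all numbers have polynomial length. A move decreases $E$ if it decreases $E_1$, or if it keeps $E_1=0$ and decreases $(E_2,\dots,E_5)$ lexicographically.

### C.3 Correctness

Fix a local minimum of $E$.

**Lemma 11.** *On each side $X$:*

1. *the slots that are on are $1,\dots,h_X$;*
2. *$\alpha_k=\beta_k$ whenever $2k\le h_X$;*
3. *each register has exactly one active pointer, namely $(h_X,d_X)$.*

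*Proof.* If a register has two active pointers, deactivating one decreases $E_1$. If a side has no active pointer, activating one decreases $E_1$. So $E_1=0$.

Suppose that an active pointer makes a positive contribution to $E_2$. If its side has a second active pointer, deactivating the first decreases $E_2$. Otherwise, switching an offending slot decreases $E_2$. So $E_2=0$, which proves (1).

Suppose that (2) fails, and let $k$ be the first wire at which it does. Earlier wires contribute nothing to the forms $G_{c,b}$, and $\sum_{k'>k}\gamma_{k'}<\gamma_k/3$. So both forms of the color of $k$ exceed $2\gamma_k/3$ in absolute value, and $\sum G_{c,b}^2>8\gamma_k^2/9$.

Let the head of wire $k$ flip $\beta_k$. Among the values $\alpha_{k'}$, this affects only those with $k'>k$. Afterwards $\sum|G_{c,b}|<2\gamma_k/3$, so $\sum G_{c,b}^2<4\gamma_k^2/9$. No slot has changed, so $E_3$ decreases while $E_1$ and $E_2$ stay zero. This contradiction proves (2).

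Pointer moves do not affect $E_3$ or $E_4$. Since $E_2=0$, each active pointer has $h_X\in\{h+g-1,h+g\}$. Its contribution to $E_5$ is therefore $-1$ if $(h,g)=(h_X,d_X)$, and at least $1$ otherwise. If a register is empty, its pointer $(h_X,d_X)$ can become active, keeping $E_1=E_2=0$ and decreasing $E_5$. So both registers are occupied. Any other active pointer would then decrease $E_5$ by becoming idle. This proves (3). ∎

Every state that satisfies (1) and (2) has $E_3=0$. Indeed, if $h_X$ is even, both sums in $E_3$ vanish on side $X$. If $h_X=2k-1$, both equal $\gamma_k^2$. By (3), the following two moves therefore keep $E_1=E_2=E_3=0$.

- **Grow.** If $d_X=1$ and $h_X<2K$, the owner of slot $h_X+1$ switches it on. If this is slot $2k$, she also sets $\beta_k=\alpha_k$. This affects only wires whose slots are off, and it changes no input bit.
- **Shrink.** If $d_X=0$ and $h_X>0$, the owner of slot $h_X$ switches it off.

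*Proof of Theorem 3.* We have $h_Z=2K$, since otherwise growing side $Z$ would decrease $E_4$. By Lemma 11, side $Z$ evaluates the circuit correctly on its input $x$.

Suppose that $d=0$. Then $h_{\bar Z}=0$, since otherwise shrinking side $\bar Z$ would decrease $E_4$. The input bits of $\bar Z$ can now be changed without affecting $E_1,E_2,E_3$, so $\mu_Z=0$. But then the controller decreases $E_4$ by setting $d=1$. Hence $d=1$.

If $\mu_Z\ge1$, setting $d=0$ changes $E_4$ by $2h_{\bar Z}+1-(4K+2)\mu_Z<0$. So $\mu_Z=0$, and the input of side $\bar Z$ is $S(x)$. Also $h_{\bar Z}=2K$, since otherwise growing that side would decrease $E_4$.

Thus $\mathrm{val}_Z=V(x)$ and $\mathrm{val}_{\bar Z}=V(S(x))$. If $V(S(x))<V(x)$, the controller would decrease $E_4$ by changing sides. So $V(S(x))\ge V(x)$, and $x$ is a solution. Lemma 10 turns $E$ into the required game. ∎
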